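\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\H}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}}
\newcommand{\CHt}{\widetilde{\mathrm{CH}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KW}{\mathbf{K}^{\mathrm{W}}}
\newcommand{\Kb}{\overline{\mathbf{K}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Hom}{\mathrm{Hom}}
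\newcommand{\Dp}{D^{\mathrm{perf}}}

\begin{document}
\title{Tate Milnor-Witt Motives over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Tate Milnor-Witt motives with no condition on the Witt ring of the base field: up to cones of the Hopf element, they correspond bijectively to perfect complexes over this ring. A formula for their Chow-Witt groups follows. The splitting formula of Fasel and Yang holds for all smooth projective \(\Gm\)-varieties with isolated rational fixed points exactly when the field is Euclidean or quadratically closed. It holds over every base field for those having a smooth projective model over \(\Z\).
\end{abstract}

\maketitle

\section{Introduction}
Unless the contrary is stated, \(k\) denotes an infinite perfect field with \(\mathrm{char}(k)\neq2\), \(W\) its Witt ring and \(I\subset W\) the fundamental ideal. The category \(\DMt(k)\) of Milnor-Witt motives (MW-motives, \cite{BCDFO}) represents Chow-Witt groups in the same way as Voevodsky's category represents Chow groups, and the two are related by a tensor functor
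\[\gamma^*:\DMt(k)\longrightarrow\mathrm{DM}(k).\]
Following Fasel and Yang \cite{FY}, an MW-motive is called \emph{Tate} if it is obtained from the objects \(\Z(i)[2i]\) by extensions and direct summands. We allow all \(i\in\Z\), whereas \cite{FY} takes \(i\geq0\). Let us call a connected smooth projective variety \emph{good} if it has a \(\Gm\)-action whose fixed locus is a finite set of rational points. By the Bia\l ynicki-Birula decomposition, the MW-motive of a good variety is Tate, and so are its Thom spaces \cite[\S1]{FY}.

If \(A\) is Tate, then \(\gamma^*A=\bigoplus_i\Z(i)[2i]^{\oplus r_i(A)}\) for some integers \(r_i(A)\). The motive \(A\) itself need not split in this way, because \(\Z(i+1)[2i+2]\) can be attached to \(\Z(i)[2i]\) along \(a\eta\), where \(a\in W\) and \(\eta\) is the Hopf element. Say that \(A\) is \emph{elementary} if it is a finite direct sum of motives
\[\Z(i)[2i],\qquad\Z/2^t\eta(i)[2i]\quad(t\geq0),\qquad\Z/\mathbf{s}[i]\quad(s\textrm{ odd}),\]
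where \(\mathbf{s}=\sum_{j=0}^{s-1}(-\langle-1\rangle)^j\). The main theorem of \cite{FY} states that every Tate MW-motive is elementary when \(k\) is Euclidean, that is, when \(W=\Z\).

Over other fields, the earlier results known to us concern special objects. Yang studied the sums of twists of \(\Z\) and \(\Z/\eta\), which include the motives of Grassmannians and complete flags \cite{Y}. Tate MW-motives without Witt cohomology are sums of twists of \(\Z/\eta\) by \cite[\S3]{FY}. Liu and Peng decomposed the MW-motives of shellable toric varieties \cite{LP1}. The cellular \(\mathbb{A}^1\)-chain complex of Morel and Sawant \cite{MS} has also been studied for wonderful models \cite{LP2} and split flag varieties \cite{LL}. In these examples the attaching maps are integer multiples of \(\eta\).

What takes the place of the splitting formula in general? Inverting \(\eta\) attaches to a Tate MW-motive \(A\) a perfect complex \(w(A)\) of \(W\)-modules. For the motive of a variety \(X\), it is dual to the complex \(\RG(X,\bW)\) computing the cohomology of the Witt sheaf. For any perfect complex \(C\), put \(h_i(C)=\dim\H_i(C\otimes^L_W\Z/2)\). Our main result (Theorem \ref{main}) is a complete classification.

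\begin{theorem}
For each perfect complex \(C\) of \(W\)-modules there is a Tate MW-motive \(M(C)\), unique up to isomorphism, with \(w(M(C))\cong C\) and \(r_i(M(C))=h_i(C)\) for all \(i\). Every Tate MW-motive \(A\) decomposes as
\[A\cong M(w(A))\oplus\bigoplus_i\Z/\eta(i)[2i]^{\oplus m_i},\]
where the \(m_i\) are determined by \(r_i(A)=h_i(w(A))+m_i+m_{i-1}\).
\end{theorem}

For \(W=\Z\), the Smith normal form turns this into the theorem of Fasel and Yang. The same proof covers finite fields, imperfect fields and characteristic \(2\), if one works with modules over the MW-motivic cohomology spectrum (Remark \ref{allfields}). It also computes Chow-Witt groups (Corollary \ref{chowwitt}): for a good variety \(X\) and a line bundle \(L\), there is an isomorphism of abelian groups
\[\CHt^n(X,L)\cong\mathrm{CH}^n(X)\oplus\H^n\big(I\otimes^L_W\RG(X,\bW(L))\big).\]

One could hope that the motives of good varieties remain elementary over every field. In fact every finitely presented \(W\)-module is a direct summand of the Witt cohomology of a good variety (Theorem \ref{realize}). The exact range of the splitting formula is as follows (Theorem \ref{range}).

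\begin{theorem}
The following statements are equivalent:
\begin{enumerate}
\item The field \(k\) is Euclidean or quadratically closed;
\item Every Tate MW-motive over \(k\) is elementary;
\item The MW-motive of every good variety over \(k\) is elementary;
\item There is an integer \(n\) such that every Tate MW-motive over \(k\) is a direct sum of Tate MW-motives \(A\) with \(\sum_ir_i(A)\leq n\).
\end{enumerate}
\end{theorem}

Fasel and Yang expect, on the basis of a conjectural category of MW-motives over \(\Z\), that their formula applies over any field to objects defined over \(\Z\) \cite[\S1]{FY}. We prove this for smooth projective schemes with Tate MW-motives, without constructing that category (Theorem \ref{integers}). In particular:

\begin{theorem}
Let \(X\) be a smooth projective \(\Z\)-scheme with a \(\Gm\)-action whose fixed locus in \(X_\Q\) is finite. Then the MW-motive of \(X_k\) is elementary for every \(k\), and its decomposition can be chosen independently of \(k\).
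\end{theorem}

This fails over \(\Z[1/p]\) for every prime \(p\) (Remark \ref{noprime}). We do not determine whether every \(M(C)\) occurs, up to a twist, as a summand of the motive of a good variety. We prove that it does when \(C\) consists of two free modules in consecutive degrees.

The proof in \cite{FY} rests on the Bockstein spectral sequence of \(\eta\). We use instead the weight complex of Bondarko \cite{Bo} and Sosnilo \cite{S} for the generators \(\Z(i)[i]\), which plays the role of a stable version of the complex of \cite{MS}. It turns out to be fully faithful on Tate MW-motives, so that the classification becomes linear algebra. The counterexamples are blow-ups along invariant curves, except when \(W=\Z/4\), where we use toric vector bundles of rank \(4\).

The following notation is used throughout:
\[\begin{array}{c|c}
\Z(X),\ \Th(L)&\textrm{MW-motives of \(X\) and of the Thom space of \(L\)}\\
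{[A,B]}&\textrm{Morphisms in \(\DMt(k)\)}\\
A\{i\}&A(i)[i]\\
T_i&\Z(i)[2i]\\
E_i&\Z/\eta(i)[2i]\\
\rho&[-1]\in\KMW_1\\
C(a)&\textrm{The complex \(W\xrightarrow{a}W\) in homological degrees \(1,0\)}
\end{array}\]

\section{The Weight Complex of a Tate MW-Motive}\label{weights}

\subsection{Reminders on MW-motives}
The category \(\DMt(k)\) is the homotopy category of a presentably symmetric monoidal stable \(\infty\)-category with compact unit. An object is \emph{mixed Tate} if it belongs to the thick subcategory \(\mathcal{D}\) generated by the \(\Z\{i\}\), \(i\in\Z\). We need the computation
\begin{equation}\label{table}
[\Z\{i\},\Z\{j\}[n]]=\begin{cases}\KMW_{j-i}(k)&\textrm{if }n=0,\\0&\textrm{if }n>0,\\0&\textrm{if }n<0\textrm{ and }j\leq i,\end{cases}
\end{equation}
under which composition is the product of Milnor-Witt \(K\)-theory \cite[Chapters 3--5]{BCDFO}. We also need the following facts from \cite[Chapter 3]{Mo}: the element \(\eta\) is central, and
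\begin{equation}\label{kmw}
\KMW_0(k)=W\times_{\Z/2}\Z,\qquad\eta\KMW_1(k)=I\times0,\qquad\KMW_{-n}(k)=W\eta^n\quad(n>0).
\end{equation}

Let \(\Z_\eta\) be the homotopy colimit of \(\Z\xrightarrow{\eta}\Z\{-1\}\xrightarrow{\eta}\cdots\). It is the unit of the category of \(\eta\)-local motives. By \eqref{table}, its endomorphism ring spectrum is the discrete ring \(W\). The thick subcategory it generates is therefore equivalent to \(\Dp(W)\) as a tensor triangulated category \cite[Proposition 7.1.2.7]{Lu}.

\begin{definition}
The \emph{Witt complex} \(w(A)\in\Dp(W)\) of a mixed Tate MW-motive \(A\) is the complex corresponding to \(A\otimes\Z_\eta\).
\end{definition}

Thus \(w\) is an exact tensor functor with \(w(T_i)=W[i]\) and \(w(E_i)=0\). An \(\eta\)-local mixed Tate MW-motive is determined by its Witt complex. Since \(\Z_\eta\) represents the cohomology of the Witt sheaf \cite[Chapter 6, 4.1.3]{BCDFO}, we have
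\begin{equation}\label{wittcoh}
w(\Z(X))^\vee=\RG(X,\bW),\qquad w(\Th(L))^\vee=\RG(X,\bW(L))[-1]
\end{equation}
whenever these motives are mixed Tate.

\subsection{Morphisms between Tate MW-motives}
We use the following theorem (\cite[Theorem 4.3.2 and Proposition 5.2.2]{Bo}, \cite[Corollary 3.5]{S}). Suppose that an idempotent complete stable \(\infty\)-category is generated, as a thick subcategory, by a family of objects such that \([G,G'[n]]=0\) for all members \(G,G'\) and all \(n>0\). Let \(\mathcal{H}\) be the additive category of direct summands of finite sums of members, taken in the homotopy category. Then \(\mathcal{H}\) is the heart of a bounded weight structure, and there is an exact functor \(t\) with values in \(K^b(\mathcal{H})\) which extends the identity of \(\mathcal{H}\). The functor \(t\) commutes with exact functors of stable \(\infty\)-categories preserving the hearts.

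By \eqref{table}, this applies to \(\mathcal{D}\) and the family of all \(\Z\{i\}\). By a \emph{based complex} we mean a bounded chain complex \((C,d)\) with \(C_i=W^{r_i}\). It defines an object
\[\widetilde C=\big(\cdots\longrightarrow\Z\{i+1\}^{\oplus r_{i+1}}\xrightarrow{d\eta}\Z\{i\}^{\oplus r_i}\longrightarrow\cdots\big)\]
of \(K^b(\mathcal{H})\), with \(\Z\{i\}^{\oplus r_i}\) in homological degree \(i\).

\begin{proposition}\label{model}
The functor \(t\) is fully faithful on Tate MW-motives. Moreover:
\begin{enumerate}
\item For each based complex \(C\) there is a Tate MW-motive \(T(C)\) with \(tT(C)\cong\widetilde C\). Every Tate MW-motive is a direct summand of some \(T(C)\).
\item Let \(C,C'\) be based complexes of ranks \(r_i,r_i'\). A morphism \(T(C)\to T(C')\) is given by a pair \((u,v)\), where \(u:C\to C'\) is a chain map and the \(v_i:\Z^{r_i}\to\Z^{r_i'}\) are integer matrices with \(u_i\bmod I=v_i\bmod2\). It is zero if and only if \(v=0\) and \(u=ds+sd\) for a homotopy \(s\) with entries in \(I\).
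\item We have \(w(T(C))=C\) and \(\gamma^*T(C)=\bigoplus_i\Z(i)[2i]^{\oplus r_i}\). These two functors send \((u,v)\) to \(u\) and to \(v\), respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that for Tate \(A\) and \(B\), the map
\[t:[A,B[m]]\longrightarrow\Hom_{K^b(\mathcal{H})}(tA,tB[m])\]
is bijective for \(m\geq0\) and surjective for \(m=-1\). By the five lemma, this property is stable under extensions and direct summands in each variable. So let \(A=T_i\), \(B=T_j\) and \(m\geq-1\). The source is \([\Z\{i\},\Z\{j\}[n]]\) with \(n=j-i+m\). For \(n=0\) the map is the identity. For \(n\neq0\) the target vanishes. So does the source by \eqref{table}, since \(n<0\) forces \(j-i=n-m\leq0\). This proves the claim.

(1) The complexes \(\widetilde C\) are exactly the bounded complexes whose term of degree \(i\) is a finite sum of copies of \(\Z\{i\}\). This class is closed under extensions in \(K^b(\mathcal{H})\). Each member is an iterated extension of objects \(tT_i\), by stupid truncation. The claim for \(m=1\) lifts these extensions to \(\mathcal{D}\), which gives \(T(C)\). By full faithfulness, the \(T(C)\) form a class closed under extensions. Their direct summands also do: to an extension of two summands, add the split extension of their complements.

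(2) By \eqref{table} and \eqref{kmw}, a chain map \(\widetilde C\to\widetilde C'\) is a family of matrices over \(W\times_{\Z/2}\Z\) whose first components commute with \(d\). A homotopy is a family \(\sigma\) of matrices over \(\KMW_1(k)\). Its boundary is \((ds+sd,0)\) with \(s=\eta\sigma\), and \(s\) is an arbitrary family of matrices over \(I\).

(3) We use the naturality of \(t\). The functor \(w\) sends \(\mathcal{H}\) to the projective \(W\)-modules through the homomorphism \(\KMW_*(k)\to W\), \(\eta\mapsto1\). This gives the assertions about \(w\). The functor \(\gamma^*\) acts on \(\mathcal{H}\) through \(\KMW_*(k)\to\mathbf{K}^{\mathrm{M}}_*(k)\), \(\eta\mapsto0\). In \(\mathrm{DM}(k)\), an iterated extension of objects \(\Z(i)[2i]\) is their direct sum, and \(t\) is fully faithful on such sums. This gives the assertions about \(\gamma^*\).
\end{proof}

For example, \(T(W[i])=T_i\) and \(T(C(a))=\Z/a\eta\). The naturality of \(t\) also shows that \(w\) commutes with extension of the base field.

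\section{The Splitting Formula over Arbitrary Fields}\label{splitting}
For a Tate MW-motive \(A\), let \(P_i(A)=\Hom_{\mathrm{DM}(k)}(\Z(i)[2i],\gamma^*A)\), a free abelian group of rank \(r_i(A)\). A bar will denote reduction modulo \(2\). If \(A=T(C)\), then \(\overline P_i(A)=C_i/IC_i\), and we obtain a differential
\[\delta:\overline P_{i+1}(A)\longrightarrow\overline P_i(A)\]
together with an isomorphism
\begin{equation}\label{modtwo}
\H_i(\overline P(A),\delta)\cong\H_i(w(A)\otimes^L_W\Z/2).
\end{equation}
Both are natural by Proposition \ref{model}. Hence they extend to direct summands, that is, to all Tate MW-motives.

\begin{definition}
A Tate MW-motive \(A\) is \emph{minimal} if \(\delta=0\). By \eqref{modtwo}, this is equivalent to \(r_i(A)=h_i(w(A))\) for all \(i\).
\end{definition}

\begin{lemma}\label{lift}
Let \(A,B,B'\) be Tate MW-motives.
\begin{enumerate}
\item Every morphism \(w(A)\to w(B)\) is of the form \(w(f)\).
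\item For every graded homomorphism \(g:P(A)\to P(B)\), there is \(f:A\to B\) with \(w(f)=0\) and \(P(f)=2g\).
\item If \(f:A\to B\) and \(f':B\to B'\) are both killed by \(w\) and by \(P\), then \(f'f=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions pass to direct summands, so we may use Proposition \ref{model}(2). For (1), represent the morphism by a chain map \(u\) and lift \(u\bmod I\) to integer matrices. For (2), take \((0,2g)\). For (3), write \(f=(u,0)\) and \(f'=(ds+sd,0)\), where \(s\) has entries in \(W\). The entries of \(u\) lie in \(I\), hence so do those of \(su\). Thus \(f'f=(d(su)+(su)d,0)\) vanishes.
\end{proof}

\begin{lemma}\label{etacone}
For any Tate MW-motive \(A\), the functor \(P\) induces bijections
\begin{align*}
[E_i,A]&\cong\{(x,y)\in P_{i+1}(A)\times P_i(A)\mid\delta\overline x=\overline y\},\\
[A,E_i]&\cong\{(\xi,\zeta)\in P_{i+1}(A)^\vee\times P_i(A)^\vee\mid\overline\xi=\overline\zeta\circ\delta\}.
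\end{align*}
\end{lemma}

\begin{proof}
By naturality, we may suppose \(A=T(C)\). The motive \(E_i\) corresponds to \(W\xrightarrow{1}W\) in degrees \(i+1,i\). A chain map from this complex to \(C\) is an arbitrary element \(c\in C_{i+1}\). The accompanying integer matrices are arbitrary lifts \(x,y\) of \(c,dc\) modulo \(I\). So the first map is onto. If \(x=y=0\), then \(c\in IC_{i+1}\), and sending the generator of degree \(i\) to \(c\) is a null-homotopy with entries in \(I\). The second bijection is obtained by transposing this argument.
\end{proof}

\begin{proposition}\label{splitoff}
Every Tate MW-motive is the direct sum of a minimal one and finitely many \(E_i\).
\end{proposition}

\begin{proof}
Suppose that \(A\) is not minimal. Choose \(\overline x\in\overline P_{i+1}(A)\) and a linear form \(\overline\zeta\) on \(\overline P_i(A)\) with \(\overline\zeta(\delta\overline x)=1\). Put \(\overline y=\delta\overline x\) and \(\overline\xi=\overline\zeta\circ\delta\), so that \(\overline\xi(\overline x)=\overline\zeta(\overline y)=1\).

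A vector and a linear form which pair to \(1\) are the first members of a basis and of its dual basis. Since \(\mathrm{GL}_r(\Z)\to\mathrm{GL}_r(\Z/2)\) is onto, there are lifts with \(\xi(x)=\zeta(y)=1\). Lemma \ref{etacone} provides morphisms \(E_i\to A\to E_i\), and shows that their composite is the identity. We conclude by induction on \(\sum_ir_i(A)\).
\end{proof}

\begin{proposition}\label{unique}
If \(A\) and \(B\) are minimal, every isomorphism \(\varphi:w(A)\to w(B)\) lifts to an isomorphism \(A\to B\).
\end{proposition}

\begin{proof}
Lift \(\varphi\) and \(\varphi^{-1}\) to \(f\) and \(f'\) by Lemma \ref{lift}(1). By minimality and \eqref{modtwo}, the maps \(\overline P(f)\) and \(\overline P(f')\) are mutually inverse. Lift \(\overline P(f)\) to a graded isomorphism \(v:P(A)\to P(B)\). By Lemma \ref{lift}(2), we can arrange \(P(f)=v\) and \(P(f')=v^{-1}\) without changing \(w(f)\) and \(w(f')\). Then \(1-f'f\) and \(1-ff'\) have square zero by Lemma \ref{lift}(3). So \(f'f\) and \(ff'\) are invertible, and \(f\) is an isomorphism.
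\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item For each \(C\in\Dp(W)\), there is a minimal Tate MW-motive \(M(C)\) with Witt complex \(C\). It is unique up to isomorphism.
\item Every Tate MW-motive \(A\) satisfies
\[A\cong M(w(A))\oplus\bigoplus_iE_i^{\oplus m_i},\qquad r_i(A)=h_i(w(A))+m_i+m_{i-1}.\]
In particular, two Tate MW-motives are isomorphic if and only if their images under \(w\) are isomorphic and their images under \(\gamma^*\) are isomorphic.
\item Up to isomorphism, \(C\mapsto M(C)\) commutes with direct sums, tensor products, duals and field extensions, and \(M(C[1])\cong M(C)(1)[2]\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Represent \(C\) by a bounded complex of finitely generated projective modules. Adding complements with zero differential, we write \(C\) as the image of an idempotent chain endomorphism \(u\) of a based complex \(C'\). Each matrix \(u_i\bmod I\) is conjugate over \(\Z/2\) to a diagonal idempotent. Lifting the conjugating matrix to \(\mathrm{GL}_{r}(\Z)\), we lift it to an idempotent integer matrix \(v_i\). The image of the idempotent \((u,v)\) of \(T(C')\) is Tate with Witt complex \(C\). Proposition \ref{splitoff} makes it minimal, and Proposition \ref{unique} gives uniqueness.

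(2) The decomposition follows from Proposition \ref{splitoff} and (1). Applying \(\gamma^*\) gives the relations between the multiplicities. They determine the \(m_i\), since \(m_i=0\) for \(i\ll0\).

(3) Tate MW-motives are stable under these operations, and \(w\) and \(\gamma^*\) commute with them. By the K\"unneth formula over \(\Z/2\), the condition \(r_i=h_i\) for all \(i\) is preserved. Now apply the uniqueness in (1).
\end{proof}

\begin{corollary}\label{blocks}
We have \(M(W)=\Z\), \(M(C(a))=\Z/a\eta\) for \(a\in I\), and \(M(C(s)[i])=\Z/\mathbf{s}[i]\) for odd \(s\in\mathbb{N}\). Thus elementary motives are Tate. If \(W=\Z\) or \(W=\Z/2\), every Tate MW-motive is elementary.
\end{corollary}

\begin{proof}
The first two formulas hold because \(T(W)\) and \(T(C(a))\) are minimal. We have \(\mathbf{s}=1-\frac{s-1}{2}\eta\rho\), and \(\eta^2\) acts trivially on \(\Z/\eta\). Hence \(\Z/\mathbf{s}\otimes\Z/\eta=0\), so \(\Z/\mathbf{s}[i]\) is \(\eta\)-local. Its Witt complex is \(C(s)[i]\). On the other hand, the Tate MW-motive \(M(C(s)[i])\otimes\Z/\eta\) is killed by \(w\) and \(\gamma^*\), hence is zero. So \(M(C(s)[i])\) is also \(\eta\)-local, and the third formula follows.

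Over \(\Z\) or \(\Z/2\), a perfect complex is a sum of shifts of \(W\), \(C(2^t)\) with \(t\geq1\), and \(C(s)\) with \(s\) odd. This gives the last assertion.
\end{proof}

For \(W=\Z\) this recovers \cite[Theorem 1]{FY}. Indeed, if \(A\) is built from the \(T_i\) with \(i\geq0\), then \(P(A)\) and the homology of \(w(A)\) vanish in negative degrees, so only summands with \(i\geq0\) occur.

\begin{corollary}\label{chowwitt}
For every Tate MW-motive \(A\), there is a natural exact sequence
\[0\longrightarrow\H^n(I\otimes^L_Ww(A)^\vee)\longrightarrow[A,\Z(n)[2n]]\longrightarrow P_n(A)^\vee,\]
and the image of the last map contains \(2P_n(A)^\vee\). In particular, if \(L\) is a line bundle on a smooth scheme \(X\) and \(\Th(L)\) is Tate, then as abelian groups
\[\CHt^n(X,L)\cong\mathrm{CH}^n(X)\oplus\H^n\big(I\otimes^L_W\RG(X,\bW(L))\big).\]
\end{corollary}

\begin{proof}
For \(A=T(C)\), Proposition \ref{model}(2) identifies the kernel of the last map with \(\H^n(\Hom_W(C,I))\). This is natural in \(A\), so it passes to direct summands. The image contains \(2P_n(A)^\vee\) by Lemma \ref{lift}(2), and is therefore free of rank \(r_n(A)\). For the last formula, use \(\CHt^n(X,L)=[\Th(L),T_{n+1}]\) and \eqref{wittcoh}.
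\end{proof}

\begin{remark}\label{allfields}
The proof of Theorem \ref{main} uses the base field only through \eqref{table}, its analogue for motivic cohomology, and \eqref{kmw}. Let \(F\) be any field. Over its prime field, let \(\H\widetilde\Z\) be the effective cover of the homotopy module \(\KMW_*\). By \cite[\S3]{B}, this spectrum is connective, its zeroth homotopy module is \(\KMW_*\), and it has no higher homotopy sheaves in weights \(\leq0\). Evaluating at \(F\) gives \eqref{table} in the category of modules over the base change of \(\H\widetilde\Z\) to \(F\). Hence Theorem \ref{main} holds in this category for every field \(F\), where \(\gamma^*\) is the extension of scalars to motivic cohomology.
\end{remark}

\section{Smooth Projective Schemes over \(\Z\)}
For a field \(F\) of any characteristic, put \(\KW_*(F)=\KMW_*(F)/(2+\eta\rho)\). It is a commutative algebra over the graded ring
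\[\Lambda=\Z[\eta,\rho]/(2+\eta\rho),\]
and we call the grading the \emph{weight}. One has \(\KW_j(F)=\mathbf{I}^j(F)\), with \(\eta\) acting as the inclusion and \(\rho\) as \(-2\) (see \cite{D}). In particular, \(\eta\) is injective with cokernel \(\Kb_*(F):=\mathbf{K}^{\mathrm{M}}_*(F)/2\).

We fix a smooth projective \(\Z\)-scheme \(X\) and a line bundle \(L\) on \(X\). The Rost-Schmid complex of Milnor-Witt \(K\)-theory is constructed for schemes of finite type over \(\Z\), points of characteristic \(2\) included, in \cite{DFJ}. Let \(N\) be the quotient by \(2+\eta\rho\) of this complex for \((X,L)\). It is a complex of graded \(\Lambda\)-modules. Its term of degree \(n\) and weight \(j\) is
\[N^n_j=\bigoplus_{x\in X^{(n)}}\mathbf{I}^{j-n}\big(\kappa(x),\det(\mathfrak{m}_x/\mathfrak{m}_x^2)^\vee\otimes L\big).\]
We write \(N_F\) for the corresponding complex of \(X_F\). The quotients \(N/\eta\) and \(N_F/\eta\) are the cycle complexes with coefficients in \(\Kb_*\) (cf.\ \cite{Ros}).

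The restriction \(N\to N_\Q\) is onto. Its kernel is \(\bigoplus_pN_{\F_p}\), shifted by one in degree and in weight. So the differential of \(N\) gives, after adjusting signs, \(\Lambda\)-linear chain maps \(\partial_p:N_\Q\to N_{\F_p}\) of weight \(-1\). If \(F\) has characteristic \(p\), we use them to define a map \(N\to N_F\) as the composite
\[N\longrightarrow N_\Q\xrightarrow{[p]}N_\Q\xrightarrow{\partial_p}N_{\F_p}\longrightarrow N_F.\]

\begin{lemma}\label{large}
If a graded \(\Lambda\)-module \(Q\) vanishes in large weights, then \(N\otimes^L_\Lambda Q\) is acyclic in large weights.
\end{lemma}

\begin{proof}
The map \(2:\mathbf{I}^j(\kappa(x))\to\mathbf{I}^{j+1}(\kappa(x))\) is bijective for large \(j\), uniformly in \(x\in X\). In positive characteristic both groups vanish. In characteristic zero, \(\mathbf{I}^j(\kappa(x)(\sqrt{-1}))=0\) for large \(j\) because the cohomological dimension is bounded, and one applies \cite[Corollary 35.27]{EKM}, as in \cite{J}. Hence there is an integer \(c\) such that \(N\otimes^L_\Lambda\Lambda/\rho\) is acyclic in weights \(>c\). As \(\eta\) has weight \(-1\), the same holds for \(N\otimes^L_\Lambda\Lambda/(\rho,\eta^s)\).

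Suppose that \(Q\) vanishes in weights \(>b\). A finitely generated graded submodule of \(Q\) is killed by a power of \(\rho\). It is therefore an iterated extension of cyclic modules over \(\Lambda/\rho=\Z/2[\eta]\), generated in weights \(\leq b\). Its derived tensor product with \(N\) is thus acyclic in weights \(>b+c\). We conclude by passing to the colimit.
\end{proof}

\begin{proposition}\label{basechange}
Suppose that the Chow motive of \(X_\Q\) is a direct sum of Tate motives. If \(F=\Q\), or if \(F\) is perfect of odd characteristic, then
\[\alpha_F:N\otimes^L_\Lambda\KW_*(F)\longrightarrow N_F\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first work modulo \(\eta\). Specialization of Chow groups is compatible with correspondences \cite[\S20.3]{Fu}. So the Chow motive of each \(X_{\F_p}\) is a sum of Tate motives, and specialization identifies its Chow groups with those of \(X_\Q\). Write \(\mathrm{Ch}\) for these groups modulo \(2\). Since correspondences act on Chow groups with coefficients, we get for every field \(F'\)
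\[\H^*(N_{F'}/\eta)=\mathrm{Ch}\otimes\Kb_*(F').\]

For \(z\in\mathrm{Ch}\), we have \(\partial_p(z)=0\) for reasons of weight, and \(\partial_p([p]z)\) is the specialization of \(z\). Moreover, \(\partial_p\) commutes with symbols of \(p\)-adic units. Hence \(\partial_p\) acts on \(\mathrm{Ch}\otimes\Kb_*(\Q)\) through the residue map on the second factor. The residue sequence
\[0\longrightarrow\Z/2[\rho]\longrightarrow\Kb_*(\Q)\longrightarrow\bigoplus_p\Kb_{*-1}(\F_p)\longrightarrow0\]
is exact, by the computation of the Milnor \(K\)-theory of \(\Q\) (see \cite{Mi}). The localization sequence now shows that \(\H^*(N/\eta)=\mathrm{Ch}\otimes\Z/2[\rho]\). This module is free over \(\Lambda/\eta=\Z/2[\rho]\), and the map \(N\to N_F\) induces the identity on \(\mathrm{Ch}\). Thus \(\alpha_F\) is a quasi-isomorphism modulo \(\eta\).

It follows that \(\eta\) is invertible on the cohomology of the cone of \(\alpha_F\). So it suffices to prove that this cone is acyclic in large weights.

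In positive characteristic, \(F\) is a filtered union of perfect subfields of finite transcendence degree, and we may suppose that \(F\) is one of them. Then \(\KW_*(F)\) and \(N_F\) vanish in large weights, and Lemma \ref{large} applies.

Let \(F=\Q\). The map \(\Lambda\to\KW_*(\Q)\) is injective, and it is bijective in weights \(\geq3\). By Lemma \ref{large}, the map \(N\to N\otimes^L_\Lambda\KW_*(\Q)\) is a quasi-isomorphism in large weights. So is \(N\to N_\Q\), because the \(N_{\F_p}\) vanish in large weights uniformly in \(p\).
\end{proof}

\begin{theorem}\label{integers}
Let \(X\) be smooth and projective over \(\Z\), let \(L\) be a line bundle on \(X\), and put \(A_k=\Th(L_k)\).
\begin{enumerate}
\item Suppose that \(A_\Q\) is Tate. Then, for every \(k\) such that \(A_k\) is Tate, the motive \(A_k\) is elementary, with the same decomposition as \(A_\R\).
\item If \(\Gm\) acts on \(X\) with finite fixed locus in \(X_\Q\), then \(A_k\) is Tate for every \(k\), so that (1) applies.
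\end{enumerate}
Taking \(L\) trivial, we get the same statements for \(\Z(X_k)\).
\end{theorem}

\begin{proof}
(1) Since \(\gamma^*A_\Q\) is a twist of the motive of \(X_\Q\), the hypothesis of Proposition \ref{basechange} holds. Let \(C_0\in D(\Z)\) be the part of weight zero of \(N[\eta^{-1}]\). Inverting \(\eta\) in that proposition gives
\[\RG(X_k,\bW(L))\cong C_0\otimes^L_\Z\bW(k)\]
for \(k=\Q\) and for \(k\) of positive characteristic. The formula extends to all \(k\) of characteristic zero, because \(A_\Q\) is Tate and \(w\) commutes with field extensions.

Taking \(k=\R\) identifies \(C_0\). Hence \(w(A_k)\cong w(A_\R)\otimes^L_\Z\bW(k)\) whenever \(A_k\) is Tate. We also saw that the ranks of the Chow groups of \(X_k\) do not depend on \(k\). Now decompose \(A_\R\) by Corollary \ref{blocks} and form the same direct sum over \(k\). It is Tate, and it has the same images as \(A_k\) under \(w\) and \(\gamma^*\). It is isomorphic to \(A_k\) by Theorem \ref{main}.

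(2) The fixed scheme of a torus acting on a smooth scheme is smooth. Here it is also proper with finite generic fiber, so it is finite \'etale over \(\Z\). It is therefore a disjoint union of sections, and the components of \(X_k\) are good for every \(k\).
\end{proof}

\section{Blow-ups along Invariant Curves}
In this section and the next, we use the standard properties of the cohomology of the Witt sheaf: homotopy invariance, localization, push-forwards and Euler classes \cite{F2}. We also use two computations (see \cite{F1}).

First, for odd \(r\), the group \(\H^i(\PP^r,\bW)\) is \(W\) for \(i=0,r\) and zero otherwise, while \(\H^*(\PP^r,\bW(\mathcal{O}(1)))=0\). By Mayer-Vietoris, it follows that for a vector bundle \(\mathcal{F}\) of even rank and a line bundle \(L\) on a smooth scheme \(Y\),
\begin{equation}\label{oddfiber}
\RG(\PP(\mathcal{F}),\bW(L\otimes\mathcal{O}(1)))=0.
\end{equation}
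Second, if \(p:U\to Y\) is the complement of the zero section in a line bundle \(L'\), then
\begin{equation}\label{torsor}
\RG(U,\bW(L))=\RG(Y,\bW(L))\oplus\RG(Y,\bW(L\otimes L')),
\end{equation}
where the first summand is included by \(p^*\).

\begin{theorem}\label{realize}
Let \(C=(W^m\xrightarrow{\alpha}W^n)\). There is a good variety \(X\) such that a shift of \(C\) is a direct summand of \(\RG(X,\bW)\). Consequently, \(\mathrm{coker}(\alpha)\) is a direct summand of \(\H^*(X,\bW)\), and \(M(C^\vee)(q)[2q]\) is a direct summand of \(\Z(X)\) for some \(q\).
\end{theorem}

\begin{proof}
For this proof, put \(\langle0\rangle=0\). Write \(\alpha=\alpha_1+\cdots+\alpha_l\), where each entry of each \(\alpha_j\) is of the form \(\langle a\rangle\) with \(a\in k\). Row and column operations transform
\[\begin{pmatrix}0&-1&\cdots&-1\\\alpha_1&1&&\\\vdots&&\ddots&\\\alpha_l&&&1\end{pmatrix}\]
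into the direct sum of \(\alpha\) and an identity matrix. So we may suppose \(\alpha=(\langle a_{ij}\rangle)\) with \(a_{ij}\in k\). Adding another identity matrix, we may also suppose that \(n\) is even and \(m\geq2\).

Let \(Y=(\PP^1)^n\times\PP^{2m-1}\), of odd dimension \(d\). Let \(\Gm\) act on the \(i\)-th factor \(\PP^1\) with weight \(2i+1\). Let it act on \(\PP^{2m-1}\) by giving basis vectors \(e_j,e_j'\) (\(1\leq j\leq m\)) the weights \((2n+3)j\) and \((2n+3)j+1\). At every fixed point of \(Y\), the tangent weights are nonzero and pairwise distinct. The morphisms
\[\iota_j:\PP^1\longrightarrow Y,\qquad x\longmapsto\big((a_{ij}x^{2i+1})_{1\leq i\leq n},[e_j+xe_j']\big)\]
are equivariant closed immersions with disjoint images. Here a component with \(a_{ij}=0\) is the constant map \(0\). Let \(Z\) be the union of the images and let \(X=Bl_Z(Y)\). As the normal weights at the fixed points of \(Z\) are distinct, \(X\) is good.

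The codimension of \(Z\) is even. By \eqref{oddfiber} applied to the exceptional divisor, \(\RG(X,\bW)=\RG(Y\setminus Z,\bW)\) (compare \cite[\S5]{FY}). The canonical bundles of \(Y\) and \(Z\) are squares, so we get a distinguished triangle
\[\RG(Z,\bW)[1-d]\xrightarrow{\iota_*}\RG(Y,\bW)\longrightarrow\RG(X,\bW)\longrightarrow\RG(Z,\bW)[2-d].\]
The first two terms have free cohomology modules. Therefore \(\RG(X,\bW)\) has as a direct summand a shift of the two-term complex
\[\iota_*:\H^0(Z,\bW)=W^m\longrightarrow\H^{d-1}(Y,\bW).\]

By the K\"unneth formula, \(\H^1(Y,\bW)\) is free on the classes \(\xi_i\) pulled back from the \(n\) factors \(\PP^1\), and the product identifies \(\H^{d-1}(Y,\bW)\) with its dual. By the projection formula, the matrix of \(\iota_*\) is \((\iota_j^*\xi_i)\), up to a unit in each column. A map \(x\mapsto ax^{2i+1}\) acts on \(\H^1(\PP^1,\bW)=W\) by \(\langle a\rangle\). So this matrix is \(\alpha\).
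\end{proof}

\begin{definition}
A complex of \(W\)-modules is \emph{integral} if it is a direct summand of \(C_0\otimes^L_\Z W\) for some \(C_0\in\Dp(\Z)\).
\end{definition}

If \(\Z(X)\) is elementary, then \(\RG(X,\bW)\) is integral.

\begin{corollary}\label{squares}
If \(k^\times\neq\pm k^{\times2}\), there is a good variety whose MW-motive is not elementary.
\end{corollary}

\begin{proof}
The ring \(S=W/(I^2+2W)\) is a local \(\Z/2\)-algebra with maximal ideal \(k^\times/\pm k^{\times2}\). If \(C\) is integral, then \(C\otimes^L_WS\) is a direct summand of a complex extended from \(\Z/2\), so its homology is free over \(S\). Choose \(u\in k^\times\) outside \(\pm k^{\times2}\) and put \(a=\langle1,-u\rangle\). The image of \(a\) in \(S\) is a nonzero element of the maximal ideal, so \(S/aS\) is not free. Hence \(C(a)\) is not integral, and we apply Theorem \ref{realize} to it.
\end{proof}

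\begin{remark}\label{noprime}
Take \(k=\Q\) and let \(u=p\) be a prime. The nonzero \(a_{ij}\) are then \(\pm1\) and \(-p\), so the variety and its \(\Gm\)-action have a smooth projective model over \(\Z[1/p]\). Thus no prime can be inverted in Theorem \ref{integers}.
\end{remark}

\section{Toric Vector Bundles and the Range of the Splitting Formula}
Until Theorem \ref{range}, we suppose that \(k^\times=\pm k^{\times2}\) and that \(k\) is neither Euclidean nor quadratically closed. Then \(-1\) is not a square. Some sum of two squares is not a square either, since otherwise the squares would define an ordering. It follows that there is \(a\in k\) with
\[a,\ 1-a\in-k^{\times2},\]
and that \(W=\Z/4\). All two-term complexes of free \(\Z/4\)-modules are integral, so a different construction is needed.

\subsection{A simplicial complex of lines and hyperplanes}
Let \(V=V_0\oplus V_1\) with \(V_0=V_1=k^2\). Let \(\mathcal{K}\) be the simplicial complex whose vertices are the lines and the hyperplanes of \(V\). A set of vertices is a simplex if \(V\) has a basis such that each of them is spanned by a subset of the basis. This is a subcomplex of the common basis complex of Rognes \cite{Rog}. Three lines of \(V_0\) and three lines of \(V_1\) span a subcomplex \(\Theta\subset\mathcal{K}\). It is the join of two hollow triangles, hence a \(3\)-sphere.

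\begin{lemma}\label{four}
The class of \(\Theta\) in \(\pi_3(\mathcal{K})\) is killed by \(4\).
\end{lemma}

\begin{proof}
Let \(\mathcal{L}\subset\mathcal{K}\) be the full subcomplex on the lines. Every finite graph in \(\mathcal{L}\) lies in the star of a general line. So \(\mathcal{L}\) is simply connected, and the groups \(\pi_3(\mathcal{K})\) at the various base points in \(\mathcal{L}\) are canonically identified.

Let \(\Gamma\) be the complete graph on the set of lines of \(V_1\), and let \(\Delta\) be the chosen triangle of lines of \(V_0\). The join \(\Gamma*\Delta\) is \(2\)-connected, and \(\pi_3(\Gamma*\Delta)=\H_1(\Gamma)\). Denote by \(\varphi:\Gamma*\Delta\to\mathcal{L}\) the inclusion. For \(g\in\mathrm{SL}(V)\), the map \(g\varphi\) induces a homomorphism \(\varphi_g:\H_1(\Gamma)\to\pi_3(\mathcal{K})\). We claim that it does not depend on \(g\).

Let \(\varphi':\Gamma*\Delta\to\mathcal{K}\) agree with \(\varphi\) on \(\Gamma\) and send each vertex \(\ell\) of \(\Delta\) to the hyperplane \(V_1+\ell\). For every simplex \(\sigma\), the union \(\varphi(\sigma)\cup\varphi'(\sigma)\) is a simplex. So \(\varphi\) and \(\varphi'\) are homotopic relative to \(\Gamma\). If \(u\in\mathrm{SL}(V)\) acts trivially on \(V_1\) and on \(V/V_1\), then \(u\varphi'=\varphi'\), whence \(\varphi_{gu}=\varphi_g\). The same argument with the roles of \(V_0\) and \(V_1\) exchanged gives \(\varphi_{gu}=\varphi_g\) if \(u\) acts trivially on \(V_0\) and on \(V/V_0\). These two kinds of elements generate \(\mathrm{SL}(V)\), which proves the claim. In particular, \(\varphi_1\) is invariant under the action of \(\mathrm{SL}(V_1)\) on \(\H_1(\Gamma)\).

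For distinct lines \(x,y,z\) of \(V_1\), let \([x,y,z]\in\H_1(\Gamma)\) be the oriented triangle. The \(\mathrm{SL}(V_1)\)-orbits of such triples are classified by the Maslov invariant
\[\mu(x,y,z)=\det(x,y)\det(y,z)\det(z,x)\in k^\times/k^{\times2}=\{\pm1\},\]
which changes sign under a transposition. Hence there is \(\theta\in\pi_3(\mathcal{K})\) with \(\varphi_1[x,y,z]=\mu(x,y,z)\theta\) for all triples. The class of \(\Theta\) is \(\pm\theta\). Take \(x=(1,0)\), \(y=(0,1)\), \(z=(1,1)\) and \(z'=(1,a)\). In the relation
\[[x,y,z]-[x,y,z']+[x,z,z']-[y,z,z']=0,\]
the four invariants are \(1,\ a,\ a(1-a),\ 1-a\). Modulo squares they are \(1,-1,1,-1\). Thus \(4\theta=0\).
\end{proof}

\subsection{Euler classes of toric vector bundles}
Let \(R\) be a finite set and let \(K\) be a simplicial complex whose vertices form a subset of \(R\). For \(\sigma\in K\), the empty simplex included, put \(U_\sigma=\mathbb{A}^\sigma\times\Gm^{R\setminus\sigma}\). Let \(U_K\subset\mathbb{A}^R\) be the union of these open sets. For \(\tau\subset R\), let \(K_\tau\) be the full subcomplex on \(\tau\) and let \(x^\tau=\prod_{r\in\tau}x_r\). The following is a form of Hochster's formula; see \cite{H,LP1} for motivic versions.

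\begin{lemma}\label{hochster}
There is a decomposition
\[\RG(U_K,\bW)=\bigoplus_{\tau\subset R}\widetilde C^*(K_\tau,W)[-1]\]
into reduced cochain complexes, compatible with restriction to subcomplexes of \(K\). On the summand of index \(\tau\), pull-back along the action \(\Gm^R\times U_K\to U_K\) is \(\langle t^\tau\rangle\) times pull-back along the projection, where \(t\) denotes the coordinates of \(\Gm^R\).
\end{lemma}

\begin{proof}
The complex \(\RG(U_\sigma,\bW)\) is the free \(W\)-module on the \(\langle x^\tau\rangle\) with \(\tau\cap\sigma=\emptyset\), placed in degree zero. The complex \(\RG(U_K,\bW)\) is the derived limit of these modules over the poset of all \(\sigma\). The part of index \(\tau\) is the cochain complex of this contractible poset relative to the subposet \(\{\sigma\mid\sigma\cap\tau\neq\emptyset\}\). The latter is homotopy equivalent to \(K_\tau\) through \(\sigma\mapsto\sigma\cap\tau\). The last assertion can be read off on the generators \(\langle x^\tau\rangle\).
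\end{proof}

Suppose given a finite decreasing \(\Z\)-filtration of \(V\) for each \(r\in R\), such that for every \(\sigma\in K\) the filtrations indexed by \(\sigma\) are split by a common basis \(v_1,\dots,v_4\). Klyachko's construction \cite{K} gives a \(\Gm^R\)-equivariant vector bundle \(\mathcal{E}\) on \(U_K\) extending \(V\otimes\mathcal{O}_{\Gm^R}\). On \(U_\sigma\) it is free on the sections \(x^{-u_j}v_j\), where \(u_j\in\Z^\sigma\) lists the filtration degrees of \(v_j\).

Let \(d_r\) be the sum of the four degrees of the \(r\)-th filtration, and let \(\omega=\{r\mid d_r\textrm{ odd}\}\). Fix a generator \(\mathrm{vol}\) of \(\det V\). The section \(x^{-d}\mathrm{vol}\) trivializes \(\det\mathcal{E}\), so \(e(\mathcal{E})\) is a class in \(\H^4(U_K,\bW)\). The torus rescales this trivialization by \(t^{\pm d}\), hence multiplies \(e(\mathcal{E})\) by \(\langle t^\omega\rangle\). As \(\H^*(\Gm^R\times U_K,\bW)=\bigoplus_\tau\langle t^\tau\rangle\H^*(U_K,\bW)\), Lemma \ref{hochster} shows that
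\begin{equation}\label{euler}
e(\mathcal{E})\in\H^3(K_\omega,W)\subset\H^4(U_K,\bW).
\end{equation}
This simplicial class is compatible with restriction to subcomplexes of \(K\). It does not change if we delete from \(R\) an element \(r\) which is not a vertex. Indeed, such an element only multiplies \(U_K\) by \(\Gm\) and the Euler class by \(\langle x_r^{d_r}\rangle\).

In particular, let \(\psi:K\to\mathcal{K}\) be a simplicial map from a finite complex. Attach to each vertex \(r\) the filtration \(V\supset\psi(r)\), with \(V\) in degree \(0\) and \(\psi(r)\) in degree \(1\). All \(d_r\) are odd, so we obtain a class \(e(\psi)\in\H^3(K,W)\).

\begin{lemma}\label{moore}
There are a finite complex \(K'\), homotopy equivalent to the Moore space \(S^3\cup_2e^4\), and a simplicial map \(\psi:K'\to\mathcal{K}\) with \(e(\psi)\neq0\).
\end{lemma}

\begin{proof}
By Lemma \ref{four}, a map \(S^3\to\mathcal{K}\) representing twice the class of \(\Theta\) extends over the Moore space. Let \(\psi:K'\to\mathcal{K}\) be a simplicial approximation of the extension. Choose a finite subcomplex \(\mathcal{K}_0\) containing \(\Theta\) and \(\psi(K')\), such that \(\psi_*[S^3]=2[\Theta]\) in \(\H_3(\mathcal{K}_0)\). Let \(e_0\in\H^3(\mathcal{K}_0,W)\) be the class attached to the inclusion \(\mathcal{K}_0\subset\mathcal{K}\).

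We have \(e(\psi)=\psi^*e_0\). To see this, let \(K''\) be the complex on the disjoint union of the vertex sets of \(K'\) and \(\mathcal{K}_0\) whose simplices are the sets mapping to a simplex of \(\mathcal{K}_0\). The class attached to \(K''\to\mathcal{K}\) restricts to \(e(\psi)\) and to \(e_0\). The inclusion \(K'\subset K''\) is contiguous, hence homotopic, to the composite \(K'\to\mathcal{K}_0\subset K''\).

It remains to show that \(e_0\) takes a unit value on \([\Theta]\), for then \(e(\psi)\) takes the value \(2\neq0\) on \([S^3]\). We have \(U_\Theta=(\mathbb{A}^3\setminus0)^2\). Three distinct lines in a plane are the Klyachko data of the tangent bundle of \(\PP^2\). So the bundle on \(U_\Theta\) is the exterior sum of two copies of the pull-back of this tangent bundle. The Euler class of the tangent bundle lies in \(\H^2(\PP^2,\bW(\mathcal{O}(1)))=W\). It has odd rank because \(c_2=3\), so it is a unit of \(W=\Z/4\). By \eqref{torsor}, its pull-back generates \(\H^2(\mathbb{A}^3\setminus0,\bW)=W\). The product of the two Euler classes therefore generates \(\H^4(U_\Theta,\bW)=\H^3(\Theta,W)\).
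\end{proof}

\begin{proposition}\label{zfour}
There is a good variety \(X\) such that \(\RG(X,\bW)\) is not integral.
\end{proposition}

\begin{proof}
\emph{Construction of \(X\).} Take \(\psi:K'\to\mathcal{K}\) as in Lemma \ref{moore}. Let \(\omega\) be the vertex set of \(K'\), and identify it with the set of positive coordinate rays in the fan of \((\PP^1)^\omega\). Perform the star subdivisions of the cones spanned by the subsets of \(\omega\) which are not simplices of \(K'\), in order of decreasing dimension. Then perform the star subdivision of every maximal cone \(\sigma\) of the resulting fan, and call the new ray \(r_\sigma\). We get a smooth projective toric variety \(Y\). The simplicial complex \(K\) of its fan satisfies \(K_\omega=K'\). The last step does not affect \(K'\), because \(K'\) is not the full simplex on \(\omega\).

To \(r\in\omega\), attach the filtration \(V\supset\psi(r)\) as above. To \(r_\sigma\), attach a filtration with four distinct even degrees, split by a basis adapted to the simplex \(\psi(\sigma\cap\omega)\). To the other rays, attach the trivial filtration. These data define a toric vector bundle \(\mathcal{F}\) on \(Y\), and \(\omega\) is the set of rays with \(d_r\) odd.

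Every maximal cone of \(Y\) contains some \(r_\sigma\). So the four weights of \(\mathcal{F}\) at each fixed point are distinct. Put \(L=\det\mathcal{F}\), and let \(X\) be the projective bundle of \(L\oplus\mathcal{O}\) over \(\PP(\mathcal{F})\). The product of the torus of \(Y\) with the group \(\Gm\) scaling \(L\) acts on \(X\) with finitely many fixed points, all rational. A general one-parameter subgroup has the same fixed points, so \(X\) is good.

Put \(A=\RG(Y,\bW)\) and \(B=\RG(Y,\bW(L))\), and let \(e\in\H^4(B)\) be the Euler class of \(\mathcal{F}\). Let \(D\) be the cone of the multiplication \(e:A[-4]\to B\). By localization, \eqref{torsor} and \eqref{oddfiber},
\[D=\RG(\mathcal{F}\setminus0,\bW(L))=\RG(\PP(\mathcal{F}),\bW(L)).\]
The localization triangle of a section of \(X\to\PP(\mathcal{F})\) splits, and shows that \(D[-1]\) is a direct summand of \(\RG(X,\bW)\). So it suffices to prove that \(D\) is not integral.

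\emph{The Euler class.} The Cox construction \cite{C} gives a torsor \(p:U_K\to Y\) under a split torus, with \(p^*\mathcal{F}=\mathcal{E}\). By repeated use of \eqref{torsor}, the map \(p^*:B\to\RG(U_K,\bW)\) is split injective. By \eqref{euler}, the class \(p^*e\) lies in the summand \(\widetilde C^*(K',W)[-1]\), where it equals \(e(\psi)\). This summand is \(W\xrightarrow{2}W\) in cohomological degrees \(4,5\). Its only nonzero class of degree \(4\) is \(2\). Writing a bar for \(-\otimes^L_W\Z/2\), we conclude:
\begin{enumerate}
\item The image of \(e\) in \(\H^4(\overline B)\) is zero;
\item There is a morphism \(q:B\to(W\xrightarrow{2}W)\) with \(q(e)=2\).
\end{enumerate}

\emph{The obstruction.} For any complex \(G\) of \(W\)-modules, the exact sequence \(0\to\Z/2\to W\to\Z/2\to0\) defines a natural operator \(\beta\) of degree one on \(\H^*(\overline G)\). If \(G\) is extended from \(\Z\), then \(\beta\) is the reduction of the integral Bockstein, so \(\beta^2=0\). Hence \(\beta^2=0\) for every integral complex. We show that \(\beta^2\neq0\) for \(D\).

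Represent \(B\) by a bounded complex of free modules. By (1), the class \(e\) has a representative of the form \(2y\). Then \(\overline y\) is a cocycle of \(\overline B\). By (2), \(q(y)\) is a unit, so \(\beta q(\overline y)\neq0\) and therefore \(\beta\overline y\neq0\).

The cone of \(2y:W[-4]\to B\) is obtained from \(B\) by adding a generator \(u\) with \(du=2y\). In this cone, \(\beta\overline u=\overline y\). The unit \(W\to A\) maps the cone to \(D\), compatibly with \(B\). Thus \(\beta^2\) sends the image of \(\overline u\) in \(\H^3(\overline D)\) to the image of \(\beta\overline y\). By (1), multiplication by \(e\) is zero on \(\H^*(\overline A)\), so \(\H^*(\overline B)\to\H^*(\overline D)\) is injective. Hence \(\beta^2\neq0\) on \(\H^3(\overline D)\).
\end{proof}

We now drop the hypothesis made at the beginning of this section.

\begin{theorem}\label{range}
The following statements are equivalent:
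\begin{enumerate}
\item The field \(k\) is Euclidean or quadratically closed;
\item Every Tate MW-motive over \(k\) is elementary;
\item The MW-motive of every good variety over \(k\) is elementary;
\item There is an integer \(n\) such that every Tate MW-motive over \(k\) is a direct sum of Tate MW-motives \(A\) with \(\sum_ir_i(A)\leq n\).
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), the ring \(W\) is \(\Z\) or \(\Z/2\), so (2) holds by Corollary \ref{blocks}. Clearly (2) implies (3) and (4). Suppose that (1) fails. Then (3) fails, by Corollary \ref{squares} if \(k^\times\neq\pm k^{\times2}\) and by Proposition \ref{zfour} otherwise.

To see that (4) fails, choose \(b,c\in I\setminus I^2\) with \(bc=0\). In the first case take \(\langle1,-u\rangle\) and \(\langle1,u\rangle\) with \(u\notin\pm k^{\times2}\). In the second case take \(b=c=2\). Let \(C\) be the based complex
\[W\xrightarrow{b}W\xrightarrow{c}W\xrightarrow{b}\cdots\longrightarrow W\]
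with \(n+1\) terms, and let \((u,v)\) represent an idempotent of \(T(C)\). Then each \(v_i\) is \(0\) or \(1\). The difference \(u_i-u_{i-1}\) of two consecutive components kills \(b\) or \(c\), so it lies in \(I\). Hence all the \(v_i\) are equal. In any decomposition of \(T(C)\), one summand therefore has \(\sum_ir_i=n+1\).
\end{proof}

\end{document}
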